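# ASYMPTOTIC NORMALITY OF LIKELIHOOD-BASED ESTIMATORS FOR PANEL COUNT DATA: GENERAL OBSERVATION SCHEMES AND A SHARP SMOOTHNESS THRESHOLD

Claude

*Autonomous unpublished manuscript*

We study the maximum likelihood and maximum pseudo-likelihood estimators of Wellner and Zhang in the model $E\{\mathbb N(t)|Z\}=\exp(\beta_0^TZ)\Lambda_0(t)$, where the counting process $\mathbb N$ need not be Poisson and is seen only at finitely many random times. These times may depend on $Z$ and may be arbitrarily close together. Under a moment condition of order $q>2$, and with no smoothness assumption, we obtain a rate of convergence and a linear expansion of the estimator of $\beta_0$ with an explicit remainder.

When the observation times are independent of $Z$, a second moment condition suffices for asymptotic normality. When they depend on $Z$, some smoothness of the dependence is needed, and for $q>3$ the critical Hölder exponent is $1/2$. Above it both estimators are asymptotically normal. For every exponent $\alpha<1/2$ the error is at most of order $n^{-(1+\alpha)/3}$, up to a logarithm, and this power of $n$ cannot be improved, even for a Poisson process observed once.

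**1. Introduction.** Let $\mathbb N$ be a counting process and let $Z\in\mathbb R^d$ be a vector of covariates. The proportional mean model states that

$$E\{\mathbb N(t)|Z\}=e^{\beta_0^TZ}\Lambda_0(t),\tag{1.1}$$

with $\Lambda_0$ nondecreasing. In a panel count study a subject is examined at times $0=T_0<T_1<\dots<T_K\le\tau$, where $K\ge1$ and the times are random, and are conditionally independent of $\mathbb N$ given $Z$. We write $W=(Z,K,T_1,\dots,T_K)$. The data are $n$ independent copies of $X=(W,\mathbb N(T_1),\dots,\mathbb N(T_K))$.

Wellner and Zhang [13], building on [12], analyzed two estimators of $(\beta_0,\Lambda_0)$ derived from a working Poisson model. Their main theorems assert a rate $n^{-1/3}$ and asymptotic normality of the regression estimators, in the spirit of Huang [5], without the Poisson assumption. Their hypotheses include an exponential moment, bounded $K$, observation times bounded away from zero, and positive probability of an observation at $\tau$. For the maximum likelihood estimator they also require a minimum gap between observations and a differentiable $\Lambda_0$.

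Later work has mainly enlarged the model or changed the estimator. Lu, Zhang and Huang [6] and Hua, Zhang and Tu [4] use splines, and Zeng and Lin [14] treat Poisson models with random effects. Sun, Guo, Li, Tu and Sun [8] give a robust theory for time-varying covariates, which retains the minimum gap, the exponential moment and the conditions at the endpoints. For interval censoring without covariates, Geskus and Groeneboom [2] proved efficiency for smooth functionals when the observation times may be arbitrarily close. We know of no corresponding result for regression with panel count data.

One would like asymptotic normality to hold under moment and identifiability conditions alone. We show that it does when the observation times are independent of $Z$, and that it does not in general. We then find the critical smoothness of the dependence between the times and $Z$. None of the hypotheses listed above is needed for the maximum likelihood estimator, and only bounded $K$ is kept for the pseudo-likelihood estimator. Our results also correct Theorem 3.3 of [13] in two respects when the times depend on $Z$: a smoothness condition must be added, and the covariance must be defined through a projection. An implicit covariance of this kind appears in [8].

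Section 2 defines the estimators and the projection. The results are stated in Section 3, illustrated in Section 4 and proved in Section 5. The proofs rest on a deterministic inequality, given in Section 6, which takes the place of an approximately least favorable submodel. Section 7 contains three technical lemmas.

**2. The two estimators and their influence functions.** For $I=(u,v]$ and a function $h$ write $h(I)=h(v)-h(u)$, and put $|I|=\Lambda_0(I)$. The two methods can be treated together by setting

$$I_j=(T_{j-1},T_j]\quad\text{(likelihood)},\qquad I_j=(0,T_j]\quad\text{(pseudo-likelihood)},$$

and

$$Y_j=\mathbb N(I_j),\qquad \lambda_j=E(Y_j|W)=e^{\beta_0^TZ}|I_j|,\qquad \varepsilon_j=Y_j-\lambda_j .$$

For an array $f=(f_j)_{j\le K}$ of functions of $X$, let $\mathbb S_nf=\mathbb P_n\sum_jf_j$ and $Sf=E\sum_jf_j$, where $\mathbb P_n$ is the empirical measure. We omit $j$ inside $\mathbb S_n$ and $S$. Estimators occurring inside $S$ are held fixed.

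*The estimators.* Let $\mathcal F$ be the class of finite, nondecreasing, right-continuous functions on $[0,\tau]$ that vanish at zero. We identify these with measures, and put $\mathcal F_M=\{\Lambda\in\mathcal F:\Lambda(\tau)\le M\}$. For either choice of intervals, $(\hat\beta_n,\hat\Lambda_n)$ is any maximizer over $\mathcal R\times\mathcal F$ of

$$l_n(\beta,\Lambda)=\mathbb S_n\{Y\log\Lambda(I)+Y\beta^TZ-e^{\beta^TZ}\Lambda(I)\}$$

for which $\hat\Lambda_n$ is carried by the observation times. Here $\mathcal R\subset\mathbb R^d$ and $0\log0=0$.

*The influence functions.* Let $\mathcal L$ consist of the functions $h$ with $h(0)=0$ such that $|h(I)|\le L|I|$ for some $L$ and all $I$. Denote the least such $L$ by $L(h)$, and write $r_h=h(I)/|I|$. For functions of $(Z,I)$ define

$$\langle f,f'\rangle=S(\lambda ff'),\qquad \|f\|^2=S(\lambda|f|^2).$$

Let $r^*$ be the coordinatewise projection of $Z$ onto the closure of $\{r_h:h\in\mathcal L\}$, and set

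$$m^*=\sum_{j=1}^K\{Z-r^*(I_j)\}\varepsilon_j,\qquad A=S\{\lambda(Z-r^*)^{\otimes2}\},\qquad B=E\,m^{*\otimes2}.$$

The normal equation associated with this projection is

$$S\{e^{\beta_0^TZ}(Z-r_{h^*})\Lambda(I)\}=0\qquad\text{for all }\Lambda\in\mathcal F.\tag{2.1}$$

If $h^*\in\mathcal L^d$ solves (2.1), then $r^*=r_{h^*}$, because $\mathcal L\subset\mathcal F-\mathcal F$.

For the pseudo-likelihood, (2.1) is solved by $h^*=\Lambda_0R$, where $R$ is the weighted regression of $Z$ on the observation time. That is, $E\sum_je^{\beta_0^TZ}\{Z-R(T_j)\}\phi(T_j)=0$ for all bounded $\phi$.

For the likelihood, (2.1) is an integral equation. If $\mathbb N$ is conditionally Poisson, then $\sum_jr_h(I_j)\varepsilon_j$ is the score of the path $\Lambda_0+th$. In that case $m^*$ is the efficient score and $B=A$ is the efficient information.

**3. Asymptotic theory: results.** The following conditions are in force throughout.

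D1. $\mathcal R$ is compact with $\beta_0$ in its interior, $|Z|\le z_0$, $\Lambda_0\in\mathcal F$, and $|I_j|>0$ for all $j$ almost surely.

D2. $EK<\infty$. For the pseudo-likelihood, $K$ is bounded.

D3. For some $q\ge2$ and $C<\infty$, $E\{\mathbb N(T_K)^{q-1}Y_j|W\}\le C|I_j|$ for all $j$ almost surely.

D4. There are no $b\ne0$ and measurable $\phi$ such that $b^TZ=\phi(I_j)$ for all $j$ almost surely.

Condition D4 says that the mean conditional covariance of $Z$ given $I$, under the measure defining $\|\cdot\|$, is positive definite. Hence there is $c>0$ such that

$$\|b^TZ-\phi(I)\|^2\ge c|b|^2\qquad\text{for all }b,\phi.\tag{3.1}$$

In particular $A$ is nonsingular.

We measure the error in $\Lambda$ by

$$H^2(\Lambda)=S\left\{\frac{(\Lambda(I)-|I|)^2}{\Lambda(I)+|I|}\right\},$$

which is equivalent to a squared Hellinger distance. Short intervals affect the rate through

$$\kappa(\eta)=S\{(|I|\vee\eta)^{-1}\}\quad\text{(likelihood)},\qquad\kappa(\eta)=1\quad\text{(pseudo-likelihood)}.$$

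For real $m>0$ define

$$\delta_m^2=1\wedge\inf_{\eta>0}\Big\{\eta^2\kappa(\eta)+\frac1{m\eta}\Big\},\qquad \rho_n^2=\sum_{l\ge0}2^{l(1-q)}\delta^2_{n2^{-lq}}.$$

THEOREM 3.1. *For both estimators, $\hat\Lambda_n(\tau)=O_P(1)$ and $|\hat\beta_n-\beta_0|+H(\hat\Lambda_n)=o_P(1)$. If $q>2$, then*

$$|\hat\beta_n-\beta_0|+H(\hat\Lambda_n)=O_P(\rho_n),\qquad\rho_n=o(n^{-1/4}).$$

*If $q>3$, then $\rho_n\asymp\delta_n$. This is of order $n^{-1/3}$ when $\kappa$ is bounded, and is $O(n^{-1/3}(\log n)^{1/6})$ when $\kappa(\eta)=O(\log(1/\eta))$ as $\eta\downarrow0$.*

REMARK 3.1. Condition D3 holds for bounded counting processes, and for mixed Poisson processes whose frailty has a bounded conditional $q$th moment. If $|I_j|$ is bounded away from zero, it holds whenever $E\{\mathbb N(\tau)^q|Z\}$ is bounded. The hypotheses of Theorem 3.2 of [13] imply D1–D4 for every $q$, with $\kappa$ bounded. Since $S\{(\Lambda(I)-|I|)^2\}\le\{\Lambda(\tau)+\Lambda_0(\tau)\}H^2(\Lambda)$, that theorem is a special case of Theorem 3.1. The factor $(\log n)^{1/6}$ is familiar from interval censoring [2, 9], and the role of three moments from least squares regression [3].

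The remainder in the expansion of $\hat\beta_n$ depends on how well (2.1) can be solved within $\mathcal L^d$. Define

$$\Gamma(h,\delta)=\sup\big|S\{e^{\beta_0^TZ}(Z-r_h)(\Lambda-\Lambda_0)(I)\}\big|,$$

where the supremum is over $\Lambda\in\mathcal F$ with $\Lambda(\tau)\le2\Lambda_0(\tau)$ and $H(\Lambda)\le\delta$, and put

$$\omega(\delta)=\inf_{h\in\mathcal L^d}\big[\Gamma(h,\delta)+\{1+L(h)\}\delta^2\big].$$

THEOREM 3.2. *If $q>2$, then for both estimators*

$$\hat\beta_n-\beta_0=A^{-1}\mathbb P_nm^*+O_P(\omega(\rho_n))+o_P(n^{-1/2}).\tag{3.2}$$

*In particular, if $\omega(\rho_n)=o(n^{-1/2})$, then*

$$\sqrt n(\hat\beta_n-\beta_0)\to_dN_d(0,A^{-1}BA^{-1}).\tag{3.3}$$

We next bound $\omega$ in terms of the observation scheme. For $0<\alpha<1$ we use one smoothness condition for each method.

D5 (pseudo-likelihood). $|R(s)-R(t)|\le C|\Lambda_0(s)-\Lambda_0(t)|^\alpha$ on a set that almost surely contains the observation times.

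D6 (likelihood). The difference quotients of $\Lambda_0$ are bounded away from $0$ and $\infty$. The observation times lie in $J=[\sigma,\tau]$, where $0\le\sigma<\tau$. The measures

$$E[e^{\beta_0^TZ};T_1\in dt],\qquad E\sum_{j=2}^Ke^{\beta_0^TZ}1\{T_{j-1}\in du,T_j\in dv\},\qquad E[Ze^{\beta_0^TZ};T_K\in dt]$$

have $\alpha$-Hölder densities $w_1$, $w$ and $f$ on $J$, $\{\sigma\le u\le v\le\tau\}$ and $J$, respectively. With $w$ extended symmetrically, $\inf_{t\in J}\{w_1(t)+\int_Jw(t,v)\,dv\}>0$.

THEOREM 3.3. (a) *Suppose that* (2.1) *is solved by $h^*=\bar z\Lambda_0$ for a constant vector $\bar z$. Then* (3.3) *holds with $r^*=\bar z$, even if $q=2$. This applies to both estimators when $(K,T_1,\dots,T_K)$ is independent of $Z$, and to the maximum likelihood estimator when $T_K$ alone is independent of $Z$.*

(b) *If $q>2$ and* (2.1) *has a solution in $\mathcal L^d$, then* (3.3) *holds. This applies when the observation times take finitely many values and $\Lambda_0$ is strictly increasing.*

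(c) *Assume $q>2$, and* D5 *or* D6 *according to the method. Then $\kappa(\delta)=O(\log(1/\delta))$ and*

$$\omega(\delta)=O(\delta^{1+\alpha}\kappa(\delta)^{1/2}).$$

*Consequently* (3.3) *holds if $\alpha>\max\{1/2,1/(q-1)\}$. If $q>3$, then for every $\alpha\in(0,1)$,*

$$\hat\beta_n-\beta_0=A^{-1}\mathbb P_nm^*+O_P(n^{-(1+\alpha)/3}\log n)+o_P(n^{-1/2}),\tag{3.4}$$

*and the logarithm can be omitted when $\kappa$ is bounded.*

The threshold $1/2$ cannot be lowered, and below it the exponent in (3.4) cannot be improved.

THEOREM 3.4. *Let $0<\alpha<1/2$, $0\le\gamma<1$, and let $\epsilon_n>0$ tend to zero. There is a model with the following properties.*

(i) *$K=1$, so the two estimators coincide, and $T_1$ has law $(1-\gamma)\mathrm{Unif}[1,2]+\gamma\delta_{\{2\}}$.*

(ii) *$\mathbb N$ is a Poisson process, $\beta_0=0$, and $\Lambda_0$ is continuously differentiable with $1/2\le\Lambda_0'\le3/2$.*

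(iii) *$Z\in\{-1,1\}$, and $R(t)=E(Z|T_1=t)$ is $\alpha$-Hölder with $|R|\le1/2$.*

(iv) *Along a subsequence, $\epsilon_n^{-1}n^{(1+\alpha)/3}|\hat\beta_n-\beta_0|\to\infty$ in probability.*

*In particular, $\hat\beta_n$ need not be $\sqrt n$-consistent.*

REMARK 3.2. This model satisfies D1–D5 for every $q$, and D6 when $\gamma=0$. When $\gamma>0$ it satisfies all the hypotheses of the pseudo-likelihood part of Theorem 3.3 of [13], which is therefore false as stated. The likelihood part of that theorem assumes both absolutely continuous observation times and an atom at $\tau$, and these are incompatible. The cases $\gamma=0$ and $\gamma>0$ show that deleting either assumption does not repair it.

REMARK 3.3. Some questions remain open. At $\alpha=1/2$, with $q>3$ and $\kappa$ bounded, (3.4) gives $\sqrt n$-consistency but not the limit law. We do not know whether the logarithm in (3.4), or the restriction $\alpha>1/(q-1)$, is necessary. Part (c) also does not cover jumps in $R$ or in the densities of D6.

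**4. Two examples.**

4.1. *Observation times without a minimum gap.* Given $(Z,K)$, let the times be the order statistics of $K$ independent draws from a density $p(\cdot|Z)$ on $J$, with distribution function $F(\cdot|Z)$. Suppose that these densities are uniformly $\alpha$-Hölder and bounded away from zero, that $EK^3<\infty$, and that $\Lambda_0$ is as in D6. Then

$$w(u,v)=E\big[e^{\beta_0^TZ}K(K-1)p(u|Z)p(v|Z)\{1-F(v|Z)+F(u|Z)\}^{K-2}\big],$$

with similar formulas for $w_1$ and $f$. Moreover $w_1(t)+\int_\sigma^tw(u,t)\,du=E\{e^{\beta_0^TZ}Kp(t|Z)\}$. Thus D6 holds. For $\alpha>1/2$ and $q>3$ the maximum likelihood estimator is asymptotically normal, and it is efficient in the Poisson case.

4.2. *The covariance under dependence.* Let $\mathbb N$ be a unit-rate Poisson process, so that $\beta_0=0$, and let $Z=\pm1$ with equal probabilities. Every subject is seen at time 2, and is also seen at time 1 with probability $(1+\theta Z)/2$, where $0<\theta<1$.

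In the parameters $\Lambda(2)$ and $\Lambda(1)/\Lambda(2)$ the likelihood factorizes, and $\hat\beta_n$ is the slope in the Poisson regression of $\mathbb N(2)$ on $Z$. Its asymptotic variance is $1/2$, as Theorem 3.3(a) also shows. The formula in [13] centers $Z$ at $E(Z|K)=\pm\theta$ and gives $1/\{2(1-\theta^2)\}$. The discrepancy arises because $E(Z|K)$ is not of the form $h(I)/|I|$.

**5. Asymptotic theory: proofs.** Positive constants $c,C$ may change from line to line. They may depend on the model and on $M$, but not on $n$, $\delta$ or $\eta$. For $\Lambda\in\mathcal F$ put

$$x=\frac{\Lambda(I)}{|I|},\qquad g=\frac{x-1}{x+1},\qquad\chi=\frac{(x-1)^2}{x+1}.$$

Then

$$|g|\le1,\qquad g^2\le\chi,\qquad x-1=2g+\chi,\qquad H^2(\Lambda)=S(|I|\chi).\tag{5.1}$$

The intervals of one subject cover $(0,T_K]$, and cover each point at most $k_0$ times. Here $k_0=1$ for the likelihood, and $k_0$ is a bound on $K$ for the pseudo-likelihood. Thus $\sum_j\Lambda(I_j)\le k_0\Lambda(\tau)$ and $\sum_jY_j\le k_0\mathbb N(T_K)$. The Cauchy–Schwarz inequality and D3 give, for $\Lambda\in\mathcal F_M$ and $\phi_j=\phi(Z,I_j)$,

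$$E\Big(\sum_j|(\Lambda-\Lambda_0)(I_j)|\Big)^2\le CH^2(\Lambda),\qquad E\Big(\sum_j\phi_j\varepsilon_j\Big)^2\le C\|\phi\|^2.\tag{5.2}$$

For the second bound use $(\sum_j\phi_jY_j)^2\le k_0\mathbb N(T_K)\sum_j\phi_j^2Y_j$. In particular $B$ is finite.

PROOF OF THEOREM 3.1. *Step 1: the sequence $\rho_n$.* By D1, D2 and dominated convergence, $\eta\kappa(\eta)\to0$ as $\eta\downarrow0$. Taking $\eta=t/\sqrt m$ gives $\sqrt m\,\delta_m^2\le t\eta\kappa(\eta)+1/t$. Hence $\sqrt m\,\delta_m^2$ is bounded and tends to zero as $m\to\infty$. With $m_l=n2^{-lq}$ and $q>2$, it follows that

$$\sqrt n\rho_n^2=\sum_l2^{l(1-q/2)}\sqrt{m_l}\,\delta^2_{m_l}\to0.$$

Since $\kappa$ is nonincreasing, replacing $\eta$ by $t^{1/3}\eta$ shows that $\delta_{m/t}^2\le t^{2/3}\delta_m^2$ for $t\ge1$. Therefore $\rho_n\asymp\delta_n$ if $q>3$. The choices $\eta=n^{-1/3}$ and $\eta=(n\log n)^{-1/3}$ give the stated upper bounds on $\delta_n$. Finally, $\eta^2\kappa(\eta)\ge c(\eta^2\wedge\eta)$, so that

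$$\rho_n\ge\delta_n\ge cn^{-1/3}.\tag{5.3}$$

*Step 2: consistency.* By Lemma 7.1, $\hat\Lambda_n(\tau)=O_P(1)$, so we may work on the event $\hat\Lambda_n\in\mathcal F_M$. Let $\lambda^\theta=e^{\beta^TZ}\Lambda(I)$ for $\theta=(\beta,\Lambda)$. Since $\log y\le2(\sqrt y-1)$,

$$l_n(\theta)-l_n(\beta_0,\Lambda_0)\le\mathbb S_nF_\theta,\qquad F_\theta=2Y\big(\sqrt{\lambda^\theta/\lambda}-1\big)-\lambda^\theta+\lambda,$$

and $SF_\theta=-S(\sqrt{\lambda^\theta}-\sqrt\lambda)^2$.

Because $EK<\infty$, brackets for monotone functions and a net for $\beta$ give finitely many brackets $0\le\lambda^-\le\lambda^\theta\le\lambda^+$ with $S(\lambda^+-\lambda^-)\le\epsilon$. The induced brackets for $\sum_jF_{\theta,j}$ have $L_1$ size at most $CS\sqrt{\lambda^+-\lambda^-}+\epsilon\le C\sqrt\epsilon+\epsilon$. The uniform law of large numbers therefore applies.

From now on $b=\hat\beta_n-\beta_0$, and $x,g,\chi,H$ are evaluated at $\hat\Lambda_n$. We have shown that $\|\sqrt x\,e^{b^TZ/2}-1\|=o_P(1)$, and hence $\|\sqrt x-e^{-b^TZ/2}\|=o_P(1)$. A variance is half the mean squared difference of two independent copies, so the conditional variance of $e^{-b^TZ/2}$ given $I$ is at least a constant times that of $b^TZ$. Since $x$ is a function of $I$, D4 gives $b=o_P(1)$. Then $H\le C\|\sqrt x-1\|=o_P(1)$.

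*Step 3: a bound in terms of $b$.* Let $q>2$. Put

$$s=\rho_n+|b|,\qquad H_n^2=\mathbb S_n(|I|\chi),\qquad\tilde\lambda=e^{\hat\beta_n^TZ}|I|,\qquad U[\phi]=2\mathbb S_n\{\phi(Y-\tilde\lambda)g\}.$$

Let $\phi=\phi_n(Z,I)$ be nonrandom and bounded by one. We have $S(\phi\varepsilon g)=0$ and $|\tilde\lambda-\lambda|\le C|b||I|$. Lemma 7.2 and (5.1) yield

$$|U[\phi]|\le O_P(\rho_n^2+\rho_nH)+C|b|H_n,\qquad H_n^2=H^2+O_P(\rho_n^2+\rho_nH).$$

Theorem 6.1 gives $cH_n^2\le U[1]$. Together these relations imply

$$H+H_n=O_P(s),\qquad U[\phi]=O_P(s^2).\tag{5.4}$$

*Step 4: an expansion.* Let $h_n\in\mathcal L^d$ be nonrandom, and write $r_n=r_{h_n}$ and $L_n=1+L(h_n)$. With probability tending to one $\hat\beta_n$ is an interior point, so $\mathbb S_n\{Z(Y-\tilde\lambda x)\}=0$. By Theorem 6.1 and (5.4),

$$\mathbb S_n\{(Z-r_n)(Y-\tilde\lambda x)\}=O_P(L_ns^2).$$

By (5.1),

$$Y-\tilde\lambda x=\varepsilon-\lambda(b^TZ+2g)+O\{|I|(|b|^2+\chi)\}.$$

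The last term contributes $O_P(L_ns^2)$. In the middle term we may replace $\mathbb S_n$ by $S$ at a cost of $O_P\{L_n(n^{-1/2}|b|+\rho_ns)\}$, by Lemma 7.2. Using (5.3), we obtain

$$\mathbb S_n\{(Z-r_n)\varepsilon\}=\langle Z-r_n,\,b^TZ+2g\rangle+O_P(L_ns^2).\tag{5.5}$$

*Step 5: the rate.* Take $h_n=0$ in (5.5) and multiply by $b^T$. This gives

$$\langle b^TZ,\,b^TZ+2g\rangle=O_P(\rho_ns+|b|s^2).\tag{5.6}$$

Let $\tilde Y=Y/x$, as in Theorem 6.1. Since $x+1=2/(1-g)\ge2(1+g)$ and $(x+1)/x=2/(1+g)\ge2(1-g)$, we have

$$(\tilde Y+\tilde\lambda)\chi\ge2Y(g^2-g^3)+2\tilde\lambda(g^2+g^3).$$

Theorem 6.1, Lemma 7.2 and (5.4) then give

$$4\|g\|^2+O_P(\rho_ns+|b|s^2)\le U[1]=-2\langle b^TZ,g\rangle+O_P(\rho_ns+|b|s^2).$$

Adding (5.6) and using (3.1),

$$c|b|^2\le\|b^TZ+2g\|^2=O_P(\rho_ns+|b|s^2).$$

Since $b=o_P(1)$, it follows that $s=O_P(\rho_n)$. Now (5.4) completes the proof. □

For later use we rewrite (5.5), using $s=O_P(\rho_n)$ and $2g=x-1-\chi$:

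$$\mathbb S_n\{(Z-r_n)\varepsilon\}=\langle Z-r_n,b^TZ\rangle+\langle Z-r_n,x-1\rangle+O_P(L_n\rho_n^2).\tag{5.7}$$

PROOF OF THEOREM 3.2. Put $\omega_n=\omega(\rho_n)$. The choice $h=0$ and (5.2) show that $\omega_n\to0$. Choose $h_n$ with $\Gamma(h_n,\rho_n)+L_n\rho_n^2\le2\omega_n$.

The function $H^2$ is convex and vanishes at $\Lambda_0$. By Theorem 3.1, for a sufficiently small constant $t>0$, the function $\Lambda_0+t(\hat\Lambda_n-\Lambda_0)$ is therefore admissible in the definition of $\Gamma(h_n,\rho_n)$ with probability as close to one as desired. Hence

$$\langle Z-r_n,x-1\rangle=O_P(\omega_n).\tag{5.8}$$

We next bound $e_n=\|r^*-r_n\|$. For nonzero $k\in\mathcal L$, the function $\Lambda_0+tk$ is admissible when $1/t=L(k)+C\|r_k\|/\rho_n$. Thus

$$|\langle r^*-r_n,r_k\rangle|=|\langle Z-r_n,r_k\rangle|\le2\omega_n\{L(k)+C\|r_k\|/\rho_n\}.$$

Fix $h\in\mathcal L^d$ and put $e=\|r^*-r_h\|$. Write $r^*-r_n=(r^*-r_h)+r_{h-h_n}$ and apply the last display to the coordinates of $h-h_n$. This gives

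$$e_n^2\le e_ne+C\omega_n\{L(h)+\omega_n/\rho_n^2+(e_n+e)/\rho_n\},$$

so $e_n\le C\{e+\omega_n/\rho_n+\sqrt{\omega_nL(h)}\}$. As $e$ can be made arbitrarily small, $e_n\le C\omega_n/\rho_n+o(1)$.

We have $\langle Z-r^*,b^TZ\rangle=Ab$. From (5.2), (5.7), (5.8) and $|b|+n^{-1/2}=O_P(\rho_n)$,

$$Ab-\mathbb P_nm^*=O_P\{\omega_n+e_n(|b|+n^{-1/2})\}=O_P(\omega_n)+o_P(|b|+n^{-1/2}).$$

This gives first $b=O_P(\omega_n+n^{-1/2})$, and then (3.2). The central limit theorem gives (3.3). □

PROOF OF THEOREM 3.3. (a) Let $\Psi_\theta=(Z-\bar z)\sum_j(Y_j-\lambda_j^\theta)$ and $\hat\theta=(\hat\beta_n,\hat\Lambda_n)$. The score equations for $\beta$ and for rescaling $\Lambda$ give $\mathbb P_n\Psi_{\hat\theta}=0$ with probability tending to one.

The class $\{\Psi_\theta-m^*:\theta\in\mathcal R\times\mathcal F_M\}$ is bounded and has $L_2$ bracketing entropy $O(1/\epsilon)$, so it is Donsker. By (5.2) and consistency, its element at $\hat\theta$ tends to zero in $L_2$, in probability. Using (2.1) with $\Lambda=\hat\Lambda_n$ and with $\Lambda=\Lambda_0$, we get

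$$\mathbb P_nm^*+o_P(n^{-1/2})=S\{(Z-\bar z)(e^{\hat\beta_n^TZ}-e^{\beta_0^TZ})\hat\Lambda_n(I)\}=\{A+o_P(1)\}b.$$

This proves (3.3). In the independent cases take $\bar z=E(Ze^{\beta_0^TZ})/Ee^{\beta_0^TZ}$, and note that $\sum_j\Lambda(I_j)=\Lambda(T_K)$ for the likelihood.

(b) Here $\Gamma(h^*,\delta)=0$, so $\omega(\rho_n)=O(\rho_n^2)=o(n^{-1/2})$. If there are finitely many times and $\Lambda_0$ is strictly increasing, then $\{r_h:h\in\mathcal L\}$ is finite-dimensional and contains $r_\Lambda$ for every $\Lambda\in\mathcal F$. The projection therefore solves (2.1).

(c) Under D5, $R=\psi\circ\Lambda_0$ for an $\alpha$-Hölder function $\psi$, which we extend to the real line. Smoothing gives $\psi_\delta$ with $|\psi_\delta-\psi|\le C\delta^\alpha$ and Lipschitz constant $C\delta^{\alpha-1}$. For $h=\Lambda_0\cdot(\psi_\delta\circ\Lambda_0)$ we have $L(h)\le C\delta^{\alpha-1}$. By (2.1) and (5.2), $\Gamma(h,\delta)\le C\delta^{1+\alpha}$.

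Under D6, boundedness of $w_1$ and $w$ gives $\kappa(\delta)=O(\log(1/\delta))$. Let $h^*$ be the solution of (2.1) from Lemma 7.3. Let $h$ interpolate it linearly at $0$ and on an equally spaced grid of $J$ with mesh of order $\delta$. Then $L(h)\le C\delta^{\alpha-1}$ and $|h-h^*|\le C\delta^\alpha$ on $J$. With $\phi=r_{h^*}-r_h$, the expression in the definition of $\Gamma(h,\delta)$ equals $\langle\phi,x-1\rangle$, where $x=\Lambda(I)/|I|$.

On the intervals with $j=1$ or $|I_j|>\delta$ we have $|\phi|\le C\delta^\alpha/(|I|\vee\delta)$. For $j=1$ this uses $|h^*|\le C\Lambda_0$. By (5.1) and Cauchy–Schwarz, these intervals contribute at most

$$C\{\delta^\alpha\kappa(\delta)^{1/2}H(\Lambda)+\delta^{\alpha-1}H^2(\Lambda)\}\le C\delta^{1+\alpha}\kappa(\delta)^{1/2}.$$

On the remaining intervals $|\phi|\le C|I|^{\alpha-1}$. Since $w$ is bounded and $\int\Lambda((u,u+t])\,du\le t\Lambda(\tau)$, they contribute at most $C\int_0^{C\delta}t^\alpha dt\le C\delta^{1+\alpha}$. This proves the bound on $\omega$.

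In both cases $\delta_m^2\le C(\log n)^{1/3}(1\wedge m^{-2/3})$ for $m\le n$. Splitting the series for $\rho_n^2$ at $2^{lq}=n$ gives

$$\rho_n^2\le Cn^{-\min(2/3,\,1-1/q)}(\log n)^2.$$

Hence $\omega(\rho_n)=o(n^{-1/2})$ when $\alpha>\max\{1/2,1/(q-1)\}$. For $q>3$, the rates in Theorem 3.1 give (3.4). □

The next proof uses oscillations of $\Lambda_0$ at a scale just below $n^{-1/3}$, which the estimator cannot follow. Dai, Song, Barber and Raskutti [1] showed that the bias of isotonic regression can be nearly of order $n^{-1/3}$ for a Lipschitz mean. We transfer such a bias to $\hat\beta_n$ by giving $R$ the same oscillations, and we choose their signs at random, as in Assouad's method.

PROOF OF THEOREM 3.4. *Construction.* Fix a nonzero smooth $\psi$ supported in $(0,1)$, with $|\psi|\le1$ and $|\psi'|\le1$. For increasing integers $n_m$ put

$$p_m=\lceil mn_m^{1/3}\rceil,\qquad a_m=1/p_m,\qquad\theta_m=2^{-m-1},\qquad u_m=\theta_m^2a_m^{1+\alpha},\qquad m\ge1.$$

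Since $\alpha<1/2$, the $n_m$ can be chosen inductively so that

$$\epsilon_{n_m}n_m^{-(1+\alpha)/3}+n_m^{-1/2}+p_{m-1}n_m^{-2/3}+ma_m^{3/2+\alpha}+a_{m+1}^\alpha=o(u_m).\tag{5.9}$$

For $0\le i<p_m$ let $\psi_{mi}(t)=\psi(p_m(t-1)-i)$. Given signs $\zeta_{mi}=\pm1$, define

$$\phi_m=\sum_i\zeta_{mi}\psi_{mi},\qquad\Lambda_0(t)=t+\sum_m\theta_ma_m\phi_m(t),\qquad R=\sum_m\theta_ma_m^\alpha\phi_m.$$

We have $|\phi_m|\le1$, $|a_m\phi_m'|\le1$ and $\sum_m\theta_m=1/2$. Thus every choice of signs gives a model satisfying (i)–(iii), in which $\rho_n\asymp n^{-1/3}$.

Let the signs be independent and uniform. By dominated convergence, an $O_P$ statement valid for each choice of signs is also valid under the joint law of signs and data. We work under this law with $n=n_m$. Integrals and $\|\cdot\|_2$ refer to Lebesgue measure on $[1,2]$.

*Reduction to isotonic regression.* Let $\tilde\Lambda$ be the step function maximizing $l_n(0,\cdot)$. It depends only on the times and the counts. By the max–min formula [7], the maximizer for fixed $\beta$ is a max–min of ratios $\sum Y/\sum e^{\beta Z}$ over blocks of consecutive observations. Hence $e^{-|b|}\tilde\Lambda\le\hat\Lambda_n\le e^{|b|}\tilde\Lambda$. Theorem 3.1 gives

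$$\sup|\hat\Lambda_n-\tilde\Lambda|=O_P(|b|),\qquad\|\tilde\Lambda-\Lambda_0\|_2=O_P(n^{-1/3}).$$

Apply (5.7) with $h_n=\Lambda_0\sum_{l<m}\theta_la_l^\alpha\phi_l$, for which $L_n\le Cp_{m-1}$. Here

$$\langle Z-r_n,x-1\rangle=(1-\gamma)\int(R-r_n)(\hat\Lambda_n-\Lambda_0),\qquad R-r_n=\theta_ma_m^\alpha\phi_m+O(a_{m+1}^\alpha).$$

By (5.9) we obtain

$$\theta_ma_m^\alpha\int\phi_m(\Lambda_0-\tilde\Lambda)=O_P(|b|)+o_P(u_m).\tag{5.10}$$

*Evaluation of the bias.* Let $\Lambda^-=\Lambda_0-\theta_ma_m\phi_m$ and $c_i=\int\psi_{mi}(\tilde\Lambda-\Lambda^-)$. The left side of (5.10) equals

$$u_m\int_0^1\psi^2-\theta_ma_m^\alpha\sum_i\zeta_{mi}c_i.\tag{5.11}$$

The $\psi_{mi}$ have disjoint supports, so $\sum_ic_i^2\le a_m\|\tilde\Lambda-\Lambda^-\|_2^2=O_P(m^2a_m^3)$.

Let $\mathcal G$ be generated by the times, the counts and the signs at levels other than $m$. The $c_i$ are $\mathcal G$-measurable. The likelihood of the times and counts factorizes over the supports of the $\psi_{mi}$, so the $\zeta_{mi}$ are conditionally independent given $\mathcal G$.

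Put $\pi_i=E(\zeta_{mi}|\mathcal G)$. Fix all signs except $\zeta_{mi}$, and let $P_\pm$ be the laws of the times and counts for $\zeta_{mi}=\pm1$. The mean of $\pi_i^2$ is then

$$\int\frac{(dP_+-dP_-)^2}{2(dP_++dP_-)}\le\int(\sqrt{dP_+}-\sqrt{dP_-})^2\le Cn\theta_m^2a_m^3\le C\theta_m^2m^{-3}.$$

Here we used subadditivity of the squared Hellinger distance over independent observations, and its bound $(\sqrt\mu-\sqrt{\mu'})^2$ for Poisson laws with means $\mu,\mu'$. Thus $\sum_i\pi_i^2=O_P(\theta_m^2m^{-3}/a_m)$.

Given $\mathcal G$, the sum $\sum_i\zeta_{mi}c_i$ has mean $\sum_i\pi_ic_i$ and variance at most $\sum_ic_i^2$. By Cauchy–Schwarz,

$$\sum_i\zeta_{mi}c_i=O_P(\theta_ma_mm^{-1/2}+ma_m^{3/2}).$$

The second term of (5.11) is therefore $o_P(u_m)$, and (5.10) gives $u_m=O_P(|b|)$. By (5.9),

$$E\big[1\wedge\{\epsilon_{n_m}n_m^{-(1+\alpha)/3}/|b|\}\big]\to0.$$

By Fatou's lemma, the conditional expectation given the signs has lower limit zero for almost every choice of signs. Any such choice gives (iv). □

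**6. A general inequality for Poisson-type criteria.** Monotonicity prevents $\hat\Lambda_n$ from solving the score equations in all directions. The following result bounds the error in every Lipschitz direction by the quantity that also controls the rate. The use of the bounded ratio $g$ goes back to van de Geer's treatment of convex models [9, 10].

THEOREM 6.1. *Fix $\beta$, let $\Lambda$ maximize $l_n(\beta,\cdot)$ over $\mathcal F$, and define $x,g,\chi$ as in Section* 5. *Put $\tilde\lambda=e^{\beta^TZ}|I|$, $\tilde Y=Y/x$ with $0/0=0$, and $U[\phi]=2\mathbb S_n\{\phi(Y-\tilde\lambda)g\}$. Then*

$$\mathbb S_n\{(\tilde Y+\tilde\lambda)\chi\}\le U[1],$$

*and for every $h\in\mathcal L$,*

$$\big|\mathbb S_n\{r_h(Y-\tilde\lambda x)\}-U[r_h]\big|\le L(h)\,U[1].$$

PROOF. At a maximizer $x>0$ whenever $Y>0$, so $Y=\tilde Yx$. The derivative of $l_n$ in the direction $k$ is $D[k]=\mathbb S_n\{(\tilde Y-\tilde\lambda)r_k\}$. Optimality gives $D[k]\le0$ for $k\in\mathcal F$, and $D[\Lambda]=\mathbb S_n(Y-\tilde\lambda x)=0$. The linear functional

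$$\Phi[k]=-D[k]+\mathbb S_n\{r_k(\tilde Y+\tilde\lambda)\chi\}$$

is therefore nonnegative on $\mathcal F$. The algebraic identity

$$(\tilde Y-\tilde\lambda)(x-1)=2(Y-\tilde\lambda)g-(\tilde Y+\tilde\lambda)\chi$$

shows that $\Phi[k]=U[r_k]-\mathbb S_n\{r_k(Y-\tilde\lambda x)\}$. In particular $\Phi[\Lambda_0]=U[1]$, and the first assertion follows from $D[\Lambda_0]\le0$. The second follows from $\Phi[L(h)\Lambda_0\pm h]\ge0$. □

**7. Three technical lemmas.**

LEMMA 7.1. *For both estimators, $\hat\Lambda_n(\tau)=O_P(1)$.*

PROOF. Condition on $W_1,\dots,W_n$. Let $n(t)$ be the number of subjects whose last observation is at or after $t$. The sets $J_k=\{t>0:2^k\le n(t)<2^{k+1}\}$, $k\ge0$, are disjoint intervals that carry $\hat\Lambda_n$. Fewer than $2^{k+1}$ subjects have an interval meeting $J_k$.

Say that an observed interval *crosses* $J_k$ if it meets $J_k$ without being contained in it. Each subject has at most $2k_0$ such intervals. Define

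$$a_k=2^{-k}\sum\nolimits'Y,\qquad b_k=2^{-k}\sum\nolimits''Y/|I|.$$

The second sum is over the observed intervals that cross $J_k$ and have $|I|>2^{-k/2}$. The first is over all other observed intervals meeting $J_k$. By D3, $E(Y_j^2|W)\le C|I_j|$, so

$$Ea_k\le C(|J_k|+2^{-k/2}),\qquad Eb_k\le C,\qquad\operatorname{Var}b_k\le C2^{-k/2}.$$

Hence $\sum_ka_k=O_P(1)$ and $\sup_kb_k=O_P(1)$.

For $L>0$ let $V$ be the union of the observed intervals with $\hat\Lambda_n(I)\le L|I|$. A finite family of intervals has a subfamily with the same union that covers each point at most twice. Thus $\hat\Lambda_n(V)\le2L\Lambda_0(\tau)$.

Put $G_k=J_k\setminus V$ and $y_k=\hat\Lambda_n(G_k)$. The score equation for rescaling $\hat\Lambda_n$ on $G_k$ reads

$$\sum e^{\hat\beta_n^TZ}\hat\Lambda_n(G_k\cap I)=\sum Y\,\frac{\hat\Lambda_n(G_k\cap I)}{\hat\Lambda_n(I)},$$

where the sums are over all observed intervals. The left side is at least $c2^ky_k$. Every interval meeting $G_k$ has $\hat\Lambda_n(I)>L|I|$, and each ratio on the right is at most one. It follows that $cy_k\le a_k+y_kb_k/L$.

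This holds for every $L$. Taking $L=1+2\sup_kb_k/c$ gives

$$\hat\Lambda_n(\tau)\le2L\Lambda_0(\tau)+\frac2c\sum_ka_k=O_P(1).\qquad\square$$

For the next lemma we use two results from van der Vaart and Wellner [11]. By their Theorem 2.7.5, the monotone functions with values in $[0,M]$ satisfy

$$\log N_{[\,]}(\epsilon,L_2(Q))\le CM\,Q(\mathbb R)^{1/2}/\epsilon\tag{7.1}$$

for every finite measure $Q$. By their Lemma 3.4.2, a class of functions with $Pf^2<\sigma^2$ and $|f|\le M'$ satisfies

$$E^*\sup_f|(\mathbb P_n-P)f|\le C\Big\{\frac{\mathcal J}{\sqrt n}+\frac{M'\mathcal J^2}{n\sigma^2}\Big\},\qquad\mathcal J=\int_0^\sigma\sqrt{1+\log N_{[\,]}(\epsilon,L_2(P))}\,d\epsilon.\tag{7.2}$$

LEMMA 7.2. *Let $q>2$, and let $\phi_n(Z,I)$ be nonrandom functions bounded by one. Let $F_\Lambda$ be one of the arrays $\phi_nYg^k$, $\phi_n|I|g^k$ $(k=1,2,3)$ or $|I|\chi$. Then for every $M$,*

$$\sup_{\Lambda\in\mathcal F_M}\frac{|(\mathbb S_n-S)F_\Lambda|}{\rho_n^2+\rho_nH(\Lambda)}=O_P(1).$$

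PROOF. The function $H$ is bounded on $\mathcal F_M$. It suffices to prove that

$$E^*\sup_{\Lambda\in\mathcal F_M,\,H(\Lambda)\le\delta}|(\mathbb S_n-S)F_\Lambda|\le C\rho_n^{3/2}\delta^{1/2}\tag{7.3}$$

for bounded $\delta\ge\rho_n$. Indeed, the shell $2^{i-1}\rho_n<H\le2^i\rho_n$ then contributes at most $C2^{-i/2}$ to the expected supremum in the lemma, and the set $H\le\rho_n$ contributes at most $C$.

First let $F_\Lambda=\phi_nVg^k$. Put $\xi=1+\mathbb N(T_K)$ if $V=Y$, and $\xi=1$ if $V=|I|$. Let $1_l$ be the indicator of $\{2^l\le\xi<2^{l+1}\}$, and put

$$p_l=2^{l(1-q)},\qquad m_l=n2^{-lq},\qquad d_l=\delta_{m_l}.$$

By D3, $E(1_lV_j|W)\le Cp_l|I_j|$. Also $1_l\sum_jV_j\le C2^l$. Therefore, for any function $a$ of the interval,

$$E\Big(1_l\sum_jV_j|a(I_j)|\Big)^2\le C2^lp_l\,S(|I|a^2).\tag{7.4}$$

We claim that the contribution of $1_lF_\Lambda$ to the left side of (7.3) is at most

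$$Cp_l(d_l^2+d_l^{3/2}\delta^{1/2}).\tag{7.5}$$

This is immediate from $|g|\le1$ if $d_l=1$. Otherwise choose $\eta$ with $\eta^2\kappa+1/(m_l\eta)\le2d_l^2$, where $\kappa=\kappa(\eta)$. Then $\eta\le C$, $\kappa\ge c$ and $\sqrt\kappa/m_l\le Cd_l^3$.

For the likelihood, discard the intervals with $|I|\le\eta$. They contribute at most $Cp_lS(|I|1\{|I|\le\eta\})\le Cp_l\eta^2\kappa\le Cp_ld_l^2$. For the pseudo-likelihood, discard none. We show that on the remaining intervals the functions $g$ are covered by $\exp(C\sqrt\kappa/\epsilon)$ brackets with $S\{|I|(g^+-g^-)^2\}\le\epsilon^2$.

For the likelihood, $g$ is increasing in $\Lambda(I)$ with slope at most $2/|I|$. A bracket $[\Lambda^-,\Lambda^+]$ for $\Lambda$ places $\Lambda((u,v])$ between $\{\Lambda^-(v)-\Lambda^+(u)\}_+$ and $\Lambda^+(v)-\Lambda^-(u)$. We apply (7.1) to the mean measure that puts weight $1/|I_j|$ at both endpoints of each remaining interval, whose mass is at most $2\kappa$. For the pseudo-likelihood, $\sqrt{|I_j|}\,g$ is an increasing 2-Lipschitz function of $\sqrt{\Lambda(T_j)}$, and we apply (7.1) to $\sqrt\Lambda$.

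Within a bracket, $|g^k-(g^-)^k|\le3(g^+-g^-)$. Put $\delta'=\delta\vee d_l$. By (7.4) we may use (7.2) with

$$M'=C2^l,\qquad\sigma=C(2^lp_l)^{1/2}\delta',\qquad\mathcal J\le C(2^lp_l)^{1/2}\kappa^{1/4}\delta'^{1/2}.$$

Since $2^l/n=p_l/m_l$, the resulting bound is

$$Cp_l\Big\{\Big(\frac{\sqrt\kappa\,\delta'}{m_l}\Big)^{1/2}+\frac{\sqrt\kappa}{m_l\delta'}\Big\}\le Cp_l(d_l^2+d_l^{3/2}\delta^{1/2}).$$

This proves (7.5). Now $\sum_lp_ld_l^2=\rho_n^2$, and Hölder's inequality gives $\sum_lp_ld_l^{3/2}\le C\rho_n^{3/2}$. Summing over $l$ proves (7.3) for these arrays.

Finally, $|I|\chi=(\Lambda-\Lambda_0)(I)-2|I|g$. The sum $\sum_j(\Lambda-\Lambda_0)(I_j)$ consists, after telescoping in the likelihood case, of at most $k_0$ values of $\Lambda-\Lambda_0$. These sums form a bounded class with bracketing entropy $C/\epsilon$, and their second moments are at most $C\delta^2$ by (5.2). Inequality (7.2) gives the bound $C\{\sqrt{\delta/n}+1/(n\delta)\}$, which implies (7.3) by (5.3). □

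The last lemma concerns equation (2.1), whose kernel is not integrable when $w$ is positive on the diagonal. We first truncate the kernel, as Geskus and Groeneboom [2] do for interval censoring, and then prove a Hölder estimate that is uniform in the truncation.

LEMMA 7.3. *Under* D6, *equation* (2.1) *for the likelihood has a solution $h^*$ that is $\alpha$-Hölder on $J$ and satisfies $|h^*|\le C\Lambda_0$.*

PROOF. We treat one coordinate at a time. By telescoping, the measure $E[e^{\beta_0^TZ};T_K\in dt]$ has the continuous density

$$f_0(t)=w_1(t)+\int_Jw(t,v)\operatorname{sgn}(t-v)\,dv.$$

Hence $|f|\le z_0f_0$. For small $\eta>0$ and $t\in J\setminus\{0\}$ put

$$a_1(t)=\frac{w_1(t)+c_1\eta}{\Lambda_0(t)},\qquad a(t,v)=\frac{w(t,v)}{|\Lambda_0(t)-\Lambda_0(v)|\vee\eta},$$

$$\mathcal Ah(t)=a_1(t)h(t)+\int_Ja(t,v)\{h(t)-h(v)\}\,dv.$$

The truncation acts on a set of $v$ of length $O(\eta)$. We can therefore fix $c_1>0$ so that $\mathcal A\Lambda_0\ge f_0$ for all $\eta$. The equation $\mathcal Ah=f$ is equivalent to

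$$h(t)=\Lambda_0(t)\,\frac{f(t)+\int a(t,v)h(v)\,dv}{w_1(t)+c_1\eta+\Lambda_0(t)\int a(t,v)\,dv}.$$

The right side is a contraction in the supremum norm. It preserves the set $\{|h|\le z_0\Lambda_0\}$, because $|f|\le z_0\mathcal A\Lambda_0$. So there is a solution $h$ in this set, and the formula shows that its $\alpha$-Hölder constant $\Omega$ is finite.

*A uniform bound for $\Omega$.* Let $0<s<t$ lie in $J$, and suppose that $\epsilon=t-s$ and $\eta$ are both at most a small number $\epsilon_0$. The constants in the following estimates do not depend on $\epsilon_0$. Put

$$G=\{v\in J:|v-t|>2\epsilon\},\qquad Q=a_1(t)+\int_Ga(t,v)\,dv.$$

By D6, $Q\ge c$. Since $|w(t,v)-w(t,t)|\le C|v-t|^\alpha$, also $Q\ge c\,w(t,t)\log(1/\epsilon_0)-C$. Therefore

$$w(t,t)\le CQ/\log(1/\epsilon_0).\tag{7.6}$$

Subtracting the equations at $t$ and $s$ gives $Q\{h(t)-h(s)\}=f(t)-f(s)-E_1-E_2-E_3$, where

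$$E_1=\{a_1(t)-a_1(s)\}h(s),\qquad E_2=\int_G\{a(t,v)-a(s,v)\}\{h(s)-h(v)\}\,dv,$$

$$E_3=\int_{J\setminus G}\big[a(t,v)\{h(t)-h(v)\}-a(s,v)\{h(s)-h(v)\}\big]\,dv.$$

From $|h(s)|\le z_0\Lambda_0(s)$ we get $|E_1|\le C\{a_1(t)\epsilon+\epsilon^\alpha\}\le CQ\epsilon^\alpha$. For $v\in G$,

$$|a(t,v)-a(s,v)|\le\frac{C\epsilon^\alpha}{|v-t|}+\frac{Cw(t,t)\epsilon}{|v-t|^2},\qquad|h(s)-h(v)|\le C\min(1,\Omega|v-t|^\alpha).$$

We split the integral of the first term at $|v-t|=\epsilon_0$, and use $\alpha<1$ for the second. This gives

$$|E_2|\le C\epsilon^\alpha\big[\log(1/\epsilon_0)+\Omega\{\epsilon_0^\alpha+w(t,t)\}\big].$$

On $J\setminus G$ both $w(t,v)$ and $w(s,v)$ are at most $w(t,t)+C\epsilon^\alpha$, so $|E_3|\le C\Omega\epsilon^\alpha\{w(t,t)+\epsilon_0^\alpha\}$. Dividing by $Q$ and using (7.6),

$$\frac{|h(t)-h(s)|}{\epsilon^\alpha}\le C\log(1/\epsilon_0)+C\Omega\Big\{\epsilon_0^\alpha+\frac1{\log(1/\epsilon_0)}\Big\}.$$

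Fix $\epsilon_0$ so that the last term is at most $\Omega/2$. For $t-s>\epsilon_0$ the Hölder quotient is at most $C\epsilon_0^{-\alpha}$. Hence $\Omega$ is bounded uniformly in $\eta\le\epsilon_0$.

*Passage to the limit.* By the Arzelà–Ascoli theorem, along a sequence $\eta\to0$ the solutions converge uniformly to an $\alpha$-Hölder function $h^*$ with $|h^*|\le z_0\Lambda_0$. We set $h^*(0)=0$. For $\Lambda\in\mathcal F$, multiplying $\mathcal Ah=f$ by $\Lambda$ and integrating gives

$$\int a_1h\Lambda\,dt+\iint_{u<v}a(u,v)\,h((u,v])\,\Lambda((u,v])\,du\,dv=\int f\Lambda\,dt.$$

The integrands on the left are bounded by $C$ and $C|v-u|^{\alpha-1}$, respectively. By dominated convergence the left side tends to $S\{e^{\beta_0^TZ}r_{h^*}\Lambda(I)\}$. The right side equals $E\{Ze^{\beta_0^TZ}\Lambda(T_K)\}=S\{e^{\beta_0^TZ}Z\Lambda(I)\}$. This is (2.1). □

## REFERENCES

[1] DAI, R., SONG, H., BARBER, R. F. and RASKUTTI, G. (2020). The bias of isotonic regression. *Electron. J. Statist.* **14** 801–834.

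[2] GESKUS, R. and GROENEBOOM, P. (1999). Asymptotically optimal estimation of smooth functionals for interval censoring, case 2. *Ann. Statist.* **27** 627–674.

[3] HAN, Q. and WELLNER, J. A. (2019). Convergence rates of least squares regression estimators with heavy-tailed errors. *Ann. Statist.* **47** 2286–2319.

[4] HUA, L., ZHANG, Y. and TU, W. (2014). A spline-based semiparametric sieve likelihood method for over-dispersed panel count data. *Canad. J. Statist.* **42** 217–245.

[5] HUANG, J. (1996). Efficient estimation for the proportional hazards model with interval censoring. *Ann. Statist.* **24** 540–568.

[6] LU, M., ZHANG, Y. and HUANG, J. (2009). Semiparametric estimation methods for panel count data using monotone B-splines. *J. Amer. Statist. Assoc.* **104** 1060–1070.

[7] ROBERTSON, T., WRIGHT, F. T. and DYKSTRA, R. L. (1988). *Order Restricted Statistical Inference.* Wiley, Chichester.

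[8] SUN, D., GUO, Y., LI, Y., TU, W. and SUN, J. (2026). A robust approach for regression analysis of panel count data with time-varying covariates. arXiv:2611.33607.

[9] VAN DE GEER, S. (1996). Rates of convergence for the maximum likelihood estimator in mixture models. *J. Nonparametr. Statist.* **6** 293–310.

[10] VAN DE GEER, S. (2000). *Empirical Processes in M-Estimation.* Cambridge Univ. Press.

[11] VAN DER VAART, A. W. and WELLNER, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer, New York.

[12] WELLNER, J. A. and ZHANG, Y. (2000). Two estimators of the mean of a counting process with panel count data. *Ann. Statist.* **28** 779–814.

[13] WELLNER, J. A. and ZHANG, Y. (2007). Two likelihood-based semiparametric estimation methods for panel count data with covariates. *Ann. Statist.* **35** 2106–2142.

[14] ZENG, D. and LIN, D. Y. (2021). Maximum likelihood estimation for semiparametric regression models with panel count data. *Biometrika* **108** 947–963.
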